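\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\title{A short proof of the discrete Brock inequality on integer lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the inequality of Han and Hua for the Steklov eigenvalues of a finite subset $\Omega$ of $\Z^n$. The proof removes the error term and improves the leading constant. It shows that the first non-trivial eigenvalue is at most $2\ee|\Omega|^{-1/n}$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^n$ be a bounded smooth domain. Its Dirichlet-to-Neumann (DtN) operator sends a function on $\partial U$ to the outward normal derivative of its harmonic extension. The eigenvalues $0=\sigma_1(U)\leq\sigma_2(U)\leq\cdots$ of this operator are the Steklov eigenvalues of $U$; see \cite{CGGS} for a survey. Weinstock \cite{Weinstock} showed that the disk maximizes $\sigma_2$ among simply connected planar domains of given perimeter. For domains of given volume, Brock obtained the following estimate, in which $\omega_n$ denotes the volume of the unit ball of $\R^n$.

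\begin{theorem}[Brock \cite{Brock}]
Every bounded smooth domain $U\subset\R^n$ satisfies
\[
\sum_{i=2}^{n+1}\frac1{\sigma_i(U)}\geq n\,\omega_n^{-\frac1n}\,\mathrm{vol}(U)^{\frac1n}.
\]
\end{theorem}

The DtN operator on graphs is due to Hua, Huang and Wang \cite{HHW} and to Hassannezhad and Miclo \cite{HM}. We consider it on the lattice $\Z^n$, $n\geq1$, where $x\sim y$ means that $x-y=\pm e_k$ for one of the standard basis vectors $e_1,\dots,e_n$. Throughout, $\Omega$ is a non-empty finite subset of $\Z^n$, not necessarily connected, with cardinality $|\Omega|$ and vertex boundary
\[
\delta\Omega:=\{z\in\Z^n\setminus\Omega:\ z\sim x\text{ for some }x\in\Omega\}.
\]
The DtN operator $\Lambda$ of $\Omega$, recalled in Section~\ref{sec:2}, acts on functions on $\delta\Omega$. We list its eigenvalues as
\[
0=\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots\leq\lambda_N(\Omega),\qquad N=|\delta\Omega|,
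\]
and we read $1/0$ as $+\infty$. Han and Hua proved a lattice version of Brock's inequality.

\begin{theorem}[Theorem~1.2 in \cite{HH}]\label{thm:HH}
With $C_1=(64n^3\omega_n^{1/n})^{-1}$ and $C_2=\frac1{32n}$, one has
\[
\sum_{i=2}^{n+1}\frac1{\lambda_i(\Omega)}\geq C_1|\Omega|^{\frac1n}-\frac{C_2}{|\Omega|}.
\]
\end{theorem}

Their proof replaces $\Omega$ by a union of cubes and applies the weighted isoperimetric inequality of \cite{BBMP} in $\R^n$. To return to the lattice, it sorts boundary vertices and pairs of boundary edges into good and bad ones, and the bad ones produce the error term. Perrin \cite{Perrin} found a simpler route to a bound $\lambda_2(\Omega)\leq C|\Omega|^{-1/n}$ for connected $\Omega$ and $n\geq2$, which extends to Cayley graphs of polynomial growth. It combines a covering argument, cut-off functions and the isoperimetric inequality of \cite{CSC}, and it does not give the constants of Theorem~\ref{thm:HH}. Tschanz \cite{Tschanz} bounded all the eigenvalues in that setting by comparison with a Riemannian manifold.

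We prove the following stronger statement by a direct count. Here $\ee=2.718\ldots$ is Euler's number.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every non-empty finite $\Omega\subset\Z^n$,
\begin{equation}\label{eq:first}
\lambda_2(\Omega)\leq 2\ee\,|\Omega|^{-\frac1n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\sum_{i=2}^{n+1}\frac1{\lambda_i(\Omega)}\geq\frac n{2\ee}\,|\Omega|^{\frac1n}.
\end{equation}
\end{theorem}

\begin{rem}
The bound \eqref{eq:first} alone implies Theorem~\ref{thm:HH}, because $C_1\leq(128n^{5/2})^{-1}$. Thus that theorem needs no spectral input beyond the Rayleigh quotient for $\lambda_2$. Neither constant in Theorem~\ref{thm:main} can be improved by more than the factor $2\ee$, in any dimension; see Example~\ref{ex:point}.
\end{rem}

As in \cite{Brock,HH}, the test functions are the coordinates, centered at the barycenter of the boundary. The task is then to bound the second moment of $\delta\Omega$ from below, and this is the step that we simplify. We move every point of $\Omega$ one step away from a coordinate hyperplane. This map is injective, so the second moment of $\delta\Omega$ dominates the first moment of $\Omega$. The latter is large because few lattice points lie near any given point. These two observations are lattice counterparts of a known Euclidean argument, in which one applies the divergence theorem to a field such as $|x|x$ and then the bathtub principle; see for instance \cite[Lemmas~2.2 and~2.3]{ZTL}. No isoperimetric inequality, symmetrization or covering argument is used, and the proof is self-contained.

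Section~\ref{sec:2} defines $\Lambda$ and evaluates it on the coordinate functions. Section~\ref{sec:3} contains the proofs.

\section{Preliminaries}\label{sec:2}

Put $\bar\Omega:=\Omega\cup\delta\Omega$, and let $E_\Omega$ be the set of lattice edges with at least one end in $\Omega$. For $u,v:\bar\Omega\to\R$, $x\in\Omega$ and $z\in\delta\Omega$, define
\begin{gather*}
\Delta u(x):=\sum_{y\sim x}(u(y)-u(x)),\qquad
\frac{\partial u}{\partial\nu}(z):=\sum_{y\in\Omega,\ y\sim z}(u(z)-u(y)),\\
D(u,v):=\sum_{\{x,y\}\in E_\Omega}(u(x)-u(y))(v(x)-v(y)).
\end{gather*}
Collecting the coefficient of each value of $v$ gives Green's formula
\begin{equation}\label{eq:green}
D(u,v)=-\sum_{x\in\Omega}\Delta u(x)\,v(x)+\sum_{z\in\delta\Omega}\frac{\partial u}{\partial\nu}(z)\,v(z).
\end{equation}
Every $\varphi:\delta\Omega\to\R$ has a unique extension $u_\varphi$ to $\bar\Omega$ with $\Delta u_\varphi=0$ on $\Omega$. Indeed, this is a square linear system, and any solution for $\varphi=0$ has zero energy by \eqref{eq:green}, hence vanishes. The DtN operator is $\Lambda\varphi:=\partial u_\varphi/\partial\nu$.

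We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\delta\Omega)$ with counting measure. By \eqref{eq:green},
\begin{equation}\label{eq:form}
\langle\Lambda\varphi,\psi\rangle=D(u_\varphi,u_\psi).
\end{equation}
So $\Lambda$ is symmetric and non-negative. It annihilates constants, and its eigenvalues on the functions of sum zero are $\lambda_2,\dots,\lambda_N$. Stepping out of the bounding box of $\Omega$ through each of its $2n$ faces gives $2n$ distinct boundary vertices, so $N\geq2n\geq n+1$.

Let $c:=\frac1N\sum_{z\in\delta\Omega}z$, and set
\[
\varphi_k(z):=z_k-c_k,\qquad z\in\delta\Omega,\quad 1\leq k\leq n.
\]
Each $\varphi_k$ has sum zero, and its harmonic extension is $x\mapsto x_k-c_k$. Let $E_k$ consist of the edges in $E_\Omega$ parallel to $e_k$. Every point of $\Omega$ lies on exactly two such edges. Together with \eqref{eq:form}, this gives
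\begin{equation}\label{eq:energy}
\langle\Lambda\varphi_k,\varphi_l\rangle=\delta_{kl}|E_k|,\qquad 0<|E_k|\leq2|\Omega|.
\end{equation}

\section{The proofs of Theorems~\ref{thm:HH} and~\ref{thm:main}}\label{sec:3}

The first lemma passes from the boundary to the interior.

\begin{lem}\label{lem:shift}
For $1\leq k\leq n$,
\[
\|\varphi_k\|^2\geq\sum_{x\in\Omega}\bigl(2|x_k-c_k|+1\bigr).
\]
\end{lem}

\begin{proof}
Put $h(x):=|x_k-c_k|$. Let $T(x):=x+e_k$ if $x_k\geq c_k$, and $T(x):=x-e_k$ otherwise. The map $T$ translates each of the two half-spaces into itself, so it is injective. Also $T(\Omega)\subset\Omega\cup\delta\Omega$ and $h(T(x))=h(x)+1$. Therefore
\[
\sum_{x\in\Omega}(h(x)+1)^2=\sum_{y\in T(\Omega)}h(y)^2\leq\sum_{x\in\Omega}h(x)^2+\sum_{z\in\delta\Omega}h(z)^2.
\]
Now subtract $\sum_{x\in\Omega}h(x)^2$ from both sides.
\end{proof}

The second lemma is a volume count.

\begin{lem}\label{lem:count}
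Let $w(x):=\sum_{k=1}^n(2|x_k-c_k|+1)$. Then
\[
\sum_{x\in\Omega}w(x)\geq\frac n\ee\,|\Omega|^{1+\frac1n}.
\]
\end{lem}

\begin{proof}
Let $m=|\Omega|$, and let $w_1\leq\cdots\leq w_m$ be the values of $w$ at the points of $\Omega$. The open unit cubes centered at the first $j$ points are disjoint. They lie in the set $\{y\in\R^n:\sum_k2|y_k-c_k|\leq w_j\}$, whose volume is $w_j^n/n!$. Hence $w_j\geq(n!\,j)^{1/n}$, and
\[
\sum_{j=1}^mw_j\geq(n!)^{\frac1n}\int_0^mt^{\frac1n}\,dt=\frac{n\,(n!)^{\frac1n}}{n+1}\,m^{1+\frac1n}\geq\frac n\ee\,m^{1+\frac1n}.
\]
The last step uses $(n+1)^n/n!=\prod_{j=1}^n(1+\frac1j)^j\leq\ee^n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first} and of Theorem~\ref{thm:HH}]
Summing Lemma~\ref{lem:shift} over $k$ and applying Lemma~\ref{lem:count}, we get
\begin{equation}\label{eq:moment}
\sum_{k=1}^n\|\varphi_k\|^2\geq\frac n\ee\,|\Omega|^{1+\frac1n}.
\end{equation}
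Since $\varphi_k$ has sum zero, \eqref{eq:energy} gives $\lambda_2\|\varphi_k\|^2\leq\langle\Lambda\varphi_k,\varphi_k\rangle\leq2|\Omega|$ for each $k$. Thus $\lambda_2\cdot\frac n\ee|\Omega|^{1+1/n}\leq2n|\Omega|$, which is \eqref{eq:first}.

The unit ball contains a cube of side $2/\sqrt n$, so $\omega_n^{1/n}\geq2/\sqrt n$ and $C_1\leq(128n^{5/2})^{-1}<\frac1{2\ee}$. Consequently
\[
\sum_{i=2}^{n+1}\frac1{\lambda_i}\geq\frac1{\lambda_2}\geq\frac{|\Omega|^{\frac1n}}{2\ee}\geq C_1|\Omega|^{\frac1n}-\frac{C_2}{|\Omega|}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:HH} is now proved. To gain the further factor $n$ in \eqref{eq:sum}, we replace the Rayleigh quotient by the classical trace principle (see \cite{Fan} and \cite[p.~99]{Bandle}), as is done in \cite{Brock,HH}. We include its standard proof.

\begin{proof}[Proof of \eqref{eq:sum}]
We may assume that $\lambda_2>0$. Let $\psi_2,\dots,\psi_N$ be an orthonormal basis of the functions of sum zero with $\Lambda\psi_i=\lambda_i\psi_i$, and put
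\[
a_{ik}:=\sqrt{\lambda_i/|E_k|}\;\langle\varphi_k,\psi_i\rangle,\qquad t_i:=\sum_{k=1}^na_{ik}^2.
\]
By \eqref{eq:energy}, the $(N-1)\times n$ matrix $A=(a_{ik})$ has orthonormal columns. So $AA^{\top}$ is an orthogonal projection of rank $n$, and its diagonal entries $t_i$ lie in $[0,1]$ and add up to $n$. Since $1/\lambda_i$ is non-increasing in $i$,
\[
\sum_{k=1}^n\frac{\|\varphi_k\|^2}{|E_k|}
=\sum_{i=2}^N\frac{t_i}{\lambda_i}
=\frac n{\lambda_{n+1}}+\sum_{i=2}^Nt_i\Bigl(\frac1{\lambda_i}-\frac1{\lambda_{n+1}}\Bigr)
\leq\sum_{i=2}^{n+1}\frac1{\lambda_i}.
\]
By \eqref{eq:moment} and $|E_k|\leq2|\Omega|$, the left-hand side is at least $\frac n{2\ee}|\Omega|^{1/n}$.
\end{proof}

We end with an example showing that the constants have the right order in $n$.

\begin{exa}\label{ex:point}
Let $\Omega=\{0\}$. Then $N=2n$, and $u_\varphi(0)$ is the mean of $\varphi$, so $\Lambda\varphi$ equals $\varphi$ minus its mean. Hence $\lambda_2=\cdots=\lambda_{2n}=1$ and $\sum_{i=2}^{n+1}1/\lambda_i=n$. Thus $2\ee$ cannot be replaced by a number smaller than $1$ in \eqref{eq:first} or in \eqref{eq:sum}.
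\end{exa}

\begin{thebibliography}{BBMP99}

\bibitem[Ban80]{Bandle}
C.~Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, Boston, 1980.

\bibitem[BBMP99]{BBMP}
M.~F. Betta, F.~Brock, A.~Mercaldo and M.~R. Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. \textbf{4} (1999), 215--240.

\bibitem[Bro01]{Brock}
F.~Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. \textbf{81} (2001), 69--71.

\bibitem[CGGS24]{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem[CS93]{CSC}
T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem[Fan49]{Fan}
K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

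\bibitem[HH23]{HH}
W.~Han and B.~Hua, \emph{Steklov eigenvalue problem on subgraphs of integer lattices}, Comm. Anal. Geom. \textbf{31} (2023); arXiv:1902.05831.

\bibitem[HHW17]{HHW}
B.~Hua, Y.~Huang and Z.~Wang, \emph{First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Art.~178.

\bibitem[HM20]{HM}
A.~Hassannezhad and L.~Miclo, \emph{Higher order Cheeger inequalities for Steklov eigenvalues}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 43--88.

\bibitem[Per21]{Perrin}
H.~Perrin, \emph{Isoperimetric upper bound for the first eigenvalue of discrete Steklov problems}, J. Geom. Anal. \textbf{31} (2021); arXiv:2002.08751.

\bibitem[Tsc22]{Tschanz}
L.~Tschanz, \emph{Upper bounds for Steklov eigenvalues of subgraphs of polynomial growth Cayley graphs}, Ann. Global Anal. Geom. \textbf{61} (2022); arXiv:2101.04402.

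\bibitem[Wei54]{Weinstock}
R.~Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\bibitem[ZTL26]{ZTL}
H.~Zhang, Q.~Tang and Y.~Li, \emph{A sharp fixed-volume product inequality for the first $N$ nonzero Steklov eigenvalues}, arXiv:2606.22571 (2026).

\end{thebibliography}

\end{document}
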